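\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\Vo{\mathrm{Var}_\omega}
\def\Eo{\mathcal{E}_\omega}
\def\Po{Pr_\omega}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\TT{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\pf#1{\medskip\noindent{\bf Proof of Theorem \ref{#1}.}}
\def\prt#1{\smallskip\noindent{\it #1}}

\begin{document}

\title{Simple Transient Random Walks in One-dimensional Ergodic Environment:
a Criterion for the Quenched Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We find a necessary and sufficient condition for the almost sure quenched Central
Limit Theorem (CLT), with normalization $\sqrt t$, for the position of a transient
nearest neighbour walk in an ergodic environment on $\mathbb Z$. Neither mixing nor
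positivity of the speed is assumed. Every aperiodic ergodic system generates a
two-valued environment in which the CLT fails. For strongly mixing environments we
determine the optimal relation between moments and mixing rate which guarantees it.
\end{abstract}

\section{Introduction}

The limit theory of transient random walks in a one-dimensional random environment
goes back to Solomon \cite{So} and Kesten--Kozlov--Spitzer \cite{KKS}. In a quenched
ergodic environment, the CLT for the hitting times $T(n)$ is due to Alili \cite{Al}.

The position $X(t)$ is harder to treat. Goldsheid \cite[Theorem 4]{G} derived the
quenched CLT for $X(t)$ from moment assumptions of order greater than two and a
cancellation property of certain sums with random limits. He verified this property
for i.i.d.\ and for uniformly ergodic environments, and left the general ergodic
case open. Peterson \cite{P} independently proved a functional CLT under similar
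moment assumptions, uniform ellipticity, and strong mixing at the rate
$\exp(-n(\log n)^{1+\eta})$. Later work includes walks on a strip \cite{G2}, rates
of convergence in the i.i.d.\ case \cite{AP}, and the failure of the annealed CLT in
Liouville environments \cite{DFS}. For walks without backward steps, Leskel\"a and
Stenlund \cite{LS} use a moving average hypothesis close to our Condition
$\mathbf W$, and verify it under $\phi$-mixing by a Baum--Katz theorem. As far as we
know, all earlier conditions for the quenched CLT for a transient walk in a general
ergodic environment are only sufficient.

Our main result, Theorem \ref{ThMain}, settles the ergodic case. The quenched CLT
holds if and only if the quenched variance of $T(1)$ is integrable and one explicit
sequence of moving averages converges. The functional CLT and the convergence of the
first two moments then hold as well.

Two ingredients are stated separately. Theorem \ref{ThNec} shows that fluctuations
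of exact order $\sqrt t$ force this variance to be integrable, and in particular
force the speed to be positive. Theorem \ref{ThProb} shows that the integrability
alone gives the CLT in probability, and also along a set of times of density one.

Theorem \ref{ThCounter} answers the question left open in \cite{G} in the negative.
Theorem \ref{ThMix} replaces the super-exponential mixing rate of \cite{P} by the
optimal condition. For walks with a uniform drift, this condition is summability of
the mixing coefficients.

We do not classify limit theorems with normalizations other than $\sqrt t$.
Theorem \ref{ThZero} shows that the criterion does not extend to them: an
arbitrarily slowly growing extra factor permits a quenched CLT at zero speed.

\smallskip\noindent The rest of this section fixes the setting and collects known
facts. The results are stated in Section 2 and proved in Section 3. Three auxiliary
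lemmas are proved in the Appendix.

\subsection{Description of the model.}

Let $\TT$ be an invertible measure preserving transformation of a probability space
$(\Omega,\mathcal F,\PP)$, and let $p:\Omega\to(0,1)$ be measurable. Put
\[
p_k=p(\TT^k\omega),\qquad q_k=1-p_k,\qquad A_k=q_k/p_k .
\]
For fixed $\omega$, the walk $X(t)$ is the Markov chain which jumps from $k$ to
$k+1$ with probability $p_k$ and to $k-1$ with probability $q_k$. It starts from $0$
unless we say otherwise. The symbols $\Po$, $\Eo$, $\Vo$ refer to this chain, and
$\EE$ refers to $\PP$.

\subsection{Notations and assumptions.}

\noindent{\it 1. Hitting times.} Let $T(n)$ be the hitting time of $n$, and let
$\tau_k$ be the time from the first visit to $k$ to the first visit to $k+1$ (for
$k<0$, start the walk from $k$). Thus $T(n)=\tau_0+\dots+\tau_{n-1}$, with
$\Po$-independent terms. Put
\[
\mu_k=\Eo\tau_k,\qquad \sigma_k^2=\Vo\tau_k,\qquad
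\mu=\EE\mu_0\le\infty,\qquad \sigma^2=\EE\sigma_0^2\le\infty,
\]
\[
H(n)=\sum_{k=0}^{n-1}\mu_k,\qquad V(n)=\sum_{k=0}^{n-1}\sigma_k^2,\qquad
H(-n)=-\sum_{k=-n}^{-1}\mu_k\qquad(n\ge0).
\]

\noindent{\it 2. Conventions.} The standard normal distribution function is $\Phi$.
Positive constants $c,C$ may change from line to line, and may depend on $\omega$ when
$\omega$ is fixed. Intervals of sites consist of integers, and $|I|$ is the
cardinality of $I$.

\smallskip\noindent{\it 3. Main assumption.} The only standing assumption is

\smallskip\noindent\textbf{Condition $\mathbf C$.} $\TT$ is ergodic, $\ln p_0$ and
$\ln q_0$ are integrable, and $\EE\ln A_0<0$.

\smallskip\noindent The case $\EE\ln A_0>0$ is symmetric.

\subsection{Preliminaries: crossing times and the martingale.}

Under Condition $\mathbf C$, for a.e.\ $\omega$ the walk tends to $+\infty$ with
speed $\mu^{-1}\ge0$, and the following series converge (see \cite{So,Al,Z} and
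\cite[Lemmas 2 and 3]{G}):
\begin{equation}\label{series}
\mu_0=1+2\sum_{j\ge0}\Pi_j,\qquad
\sigma_0^2=\sum_{j\ge0}p_{-j}^{-1}(\mu_{-j-1}+1)^2\,\Pi_j,\qquad
\Pi_j=A_{-j}\cdots A_0 .
\end{equation}
The first formula gives $\mu_k-1=A_k(\mu_{k-1}+1)$. Substitution into the second gives
\begin{equation}\label{varmu}
\sigma_k^2=(\mu_k-1)\sum_{j\ge0}(\mu_{k-j}+\mu_{k-j-1})
\prod_{i=k-j}^{k-1}\frac{\mu_i-1}{\mu_i+1}\ \ge\ \mu_k^2-1>0 .
\end{equation}

The process $H(X(t))-t$ is the martingale of the homogenization approach
\cite[Section 2.2]{Z}. By the Markov property, for $n\ge1$,
\begin{equation}\label{mart}
H\big(X(t\wedge T(n))\big)-t\wedge T(n)=\Eo\big(H(n)-T(n)\mid X(0),\dots,X(t)\big).
\end{equation}
For the running maximum $n_t=\max_{s\le t}X(s)$ we have $n_t\le t$ and
\begin{equation}\label{nt}
\{n_t<k\}=\{T(k)>t\},\qquad 0\le n_t-X(t)\le t-T(n_t)<\tau_{n_t}.
\end{equation}
The next lemma records what the Lindeberg argument of \cite{Al,P} gives under our
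hypothesis.

\begin{lemma}\label{LHit}
Let $\sigma^2<\infty$. Then for a.e.\ $\omega$ we have $\mu_k=o(\sqrt k)$, and
$n^{-1/2}\max_{0\le k\le n}\tau_k\to0$ in $\Po$-probability. Moreover,
$n^{-1/2}(H(\lfloor nu\rfloor)-T(\lfloor nu\rfloor))$, $u\ge0$, converges in law to a
Brownian motion with variance $\sigma^2$.
\end{lemma}

\noindent{\it Proof.} By (\ref{varmu}), $\EE\mu_0^2<\infty$. Hence
$\mu_k=o(\sqrt k)$ and $\EE\,\Eo\tau_0^2<\infty$. The ergodic theorem for the
functions $\Eo(\tau_0^2;\tau_0>K)$, $K\in\mathbb N$, shows that
$n^{-1}\sum_{k=0}^{n}\Eo(\tau_k^2;\tau_k>\varepsilon\sqrt n)\to0$ for all
$\varepsilon>0$. This gives the second claim and Lindeberg's condition. Since
$V(n)\sim\sigma^2n$, the invariance principle for independent summands applies. $\Box$

\smallskip In examples it is convenient to prescribe the sequence $\mu_k$.

\begin{lemma}\label{LPre}
Let $m_k\ge2$ be a stationary ergodic sequence with $\EE\ln m_0<\infty$. Then the
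environment $p_k=(m_{k-1}+1)/(m_{k-1}+m_k)$ satisfies Condition $\mathbf C$, and
$\mu_k=m_k$ a.s.
\end{lemma}

\noindent{\it Proof.} Both $p_k^{-1}$ and $q_k^{-1}$ are at most $m_{k-1}+m_k$. Also
$A_k=(m_k-1)/(m_{k-1}+1)$, so $\EE\ln A_0=\EE\ln\frac{m_0-1}{m_0+1}<0$. Finally,
$\mu_0-m_0=\Pi_j(\mu_{-j-1}-m_{-j-1})$, which tends to $0$ in probability as
$j\to\infty$. $\Box$

\section{Main Results}

\noindent\textbf{Definition 1.} \textit{The walk is diffusive in the environment
$\omega$ if, for some numbers $\beta(t)$, the $\Po$-laws of
$t^{-1/2}(X(t)-\beta(t))$, $t\ge1$, are tight and none of their limit points as
$t\to\infty$ is a point mass.}

\begin{theorem}\label{ThNec}
If the walk is diffusive on a set of environments of positive probability, then
$\sigma^2<\infty$. In particular, its speed is positive.
\end{theorem}

We use the implicit centering of \cite{G}, denoted there by $\tilde b(t)$. It is the
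integer $b(t)$ for which
\[
H(b(t))\le t<H(b(t)+1).
\]
If $\sigma^2<\infty$, we put ${\sigma^*}^2=\mu^{-3}\sigma^2$ and
\[
\Delta_t(\omega)=\sup_x\left|\Po\left\{\frac{X(t)-b(t)}{\sigma^*\sqrt t}\le x\right\}-\Phi(x)\right| .
\]

\begin{theorem}\label{ThProb}
Let $\sigma^2<\infty$. Then $\Delta_t\to0$ in $\PP$-probability. Also, for a.e.\
$\omega$, $\Delta_t(\omega)\to0$ along a set of times of density one.
\end{theorem}

The absence of exceptional times is decided by the following condition.

\smallskip\noindent\textbf{Condition $\mathbf W$.}\quad
$\displaystyle\lim_{m\to\infty}\frac1m\sum_{k=m^2}^{m^2+m-1}\mu_k=\mu$ \ with
$\PP$-probability 1.

\begin{theorem}\label{ThMain}
The following statements are equivalent.

\noindent(a) On a set of environments of positive probability there are
$\beta(t)=\beta(t;\omega)$ such that the $\Po$-law of $t^{-1/2}(X(t)-\beta(t))$
converges to a law which is not a point mass.

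\noindent(b) $\sigma^2<\infty$ and Condition $\mathbf W$ holds.

\noindent(c) $\sigma^2<\infty$ and, for a.e.\ $\omega$, the process
\[
\frac{X(\lfloor Nu\rfloor)-b(\lfloor Nu\rfloor)}{\sigma^*\sqrt N},\qquad 0\le u\le1,
\]
converges in $\Po$-law to the standard Brownian motion as $N\to\infty$.

\noindent If they hold, then for a.e.\ $\omega$
\begin{equation}\label{moments}
\Eo X(t)=b(t)+o(\sqrt t),\qquad \Vo X(t)\sim{\sigma^*}^2t .
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. Theorem 4 of \cite{G} assumes
$\limsup_n(\EE A_1^2\cdots A_n^2)^{1/n}<1$ and moment bounds of an order $\gamma>2$.
Here these assumptions are replaced by $\sigma^2<\infty$, the limits of summation are
not random, and the converse holds.

\noindent 2. Averages of the kind appearing in $\mathbf W$ may diverge even for
bounded functions \cite{AJ,BJR}. The tower method behind that fact gives the
following strong failure of the CLT, in environments which satisfy all the moment
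assumptions of \cite{G}.

\begin{theorem}\label{ThCounter}
Let $\TT$ be ergodic and $\PP$ non-atomic. There is a measurable
$p:\Omega\to\{\frac23,\frac34\}$ such that, for a.e.\ $\omega$, no choice of
$\beta(t;\omega)$ and $a(t;\omega)>0$ makes $(X(t)-\beta(t))/a(t)$ converge in law to
a non-degenerate limit.
\end{theorem}

To state the result on mixing environments, put
\[
\alpha(n)=\sup|\PP(E\cap E')-\PP(E)\PP(E')|,\qquad
Q(u)=\inf\{y:\PP(\mu_0>y)\le u\},
\]
where $0<u<1$, and the supremum is over events $E$ determined by $(p_k)_{k\le0}$ and
$E'$ determined by $(p_k)_{k\ge n}$.

\begin{theorem}\label{ThMix}
(i) The statements of Theorem \ref{ThMain} hold if $\sigma^2<\infty$ and
\begin{equation}\label{DMR}
\sum_{n\ge1}\int_0^{\alpha(n)}Q(u)^2\,du<\infty .
\end{equation}
(ii) Let $\bar\alpha(n)\in[0,1]$ be non-increasing and tend to $0$. Let
$\bar Q:(0,1)\to[3,\infty)$ be non-increasing and square integrable. Suppose that
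$\sum_n\int_0^{\bar\alpha(n)}\bar Q^2=\infty$. Then there is an environment
satisfying $\mathbf C$, with $\sigma^2<\infty$, $Q\le\bar Q$ and
$\alpha(n)\le\bar\alpha(n)$ for $n\ge2$, in which these statements fail. If
$\bar Q\equiv3$, then $\frac35\le p_k\le\frac45$ in this environment.
\end{theorem}

\noindent{\it Remarks.} 1. If $p_k\ge\frac12+\varepsilon$, then $\mu_0$ and
$\sigma_0^2$ are bounded and (\ref{DMR}) becomes $\sum\alpha(n)<\infty$. If
$\EE\mu_0^\gamma<\infty$ with $\gamma>2$, then by H\"older's inequality (\ref{DMR})
follows from $\sum n^{2/(\gamma-2)}\alpha(n)<\infty$. For finitely dependent
environments the criterion reduces to $\sigma^2<\infty$.

\noindent 2. Condition (\ref{DMR}) has the form introduced by Doukhan, Massart and
Rio \cite{DMR}. For bounded mixing sequences, related rates in the strong law are due
to Berbee \cite{Be}. Our coefficients are those of the sequence $p_k$, whereas
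$\mu_k$ depends on the whole past. No separate assumption on this dependence is needed.

\begin{theorem}\label{ThZero}
Let $L(t)\to\infty$. There are an environment satisfying $\mathbf C$ in which the
speed is zero, and a non-random sequence $a(t)$ with
$\sqrt t\le a(t)\le L(t)\sqrt t$ for large $t$, such that for a.e.\ $\omega$
\[
\lim_{t\to\infty}\Po\{X(t)-b(t)\le x\,a(t)\}=\Phi(x)\quad\hbox{for all }x .
\]
\end{theorem}

\section{Proofs}

\pf{ThNec} The process $X(T(1)+t)$ is the walk started from $1$, and it differs from
$X(t)$ by at most $T(1)$. Hence diffusivity is a $\TT$-invariant property, and it
holds for a.e.\ $\omega$. We use two lemmas from the Appendix.

\begin{lemma}\label{LRef}
For a.e.\ $\omega$ there are $C,\eta>0$ such that:

\noindent(i) $H(n)\le C+t/\Po\{T(n)\le t\}$ for all $n,t\ge1$;

\noindent(ii) for all large $n$, the set
$I(n)=\{t\in\mathbb N:\ \eta<\Po\{T(n)\le t\}<1-\eta\}$ has at least
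$\eta\sqrt{V(n)}$ elements.
\end{lemma}

\begin{lemma}\label{LGrowth}
Suppose that for a.e.\ $\omega$ there are $c,C>0$ such that for all large $n$
\begin{equation}\label{three}
H(n)\le Cn^2,\qquad c\,\frac{H(n)^3}{n^2}\le V(n)\le C\,\frac{H(2n)^3}{n^2}.
\end{equation}
Then $\mu<\infty$ and $\sigma^2<\infty$.
\end{lemma}

It remains to prove (\ref{three}) for a typical $\omega$. By Definition 1 there is
$\delta\in(0,1)$ such that, for all large $t$ and all intervals $J$,
\begin{equation}\label{spread}
\Po\{X(t)\in J\}\ge1-\delta\quad\Longrightarrow\quad|J|\ge\delta\sqrt t .
\end{equation}

\prt{Part 1: the bound on $H$.} Take $t=\lceil(2n/\delta)^2\rceil$ and $J=(-n,n)$.
By (\ref{spread}), $\Po\{|X(t)|\ge n\}>\delta$. The probability of ever reaching $-n$
tends to $0$, so $\Po\{T(n)\le t\}\ge\delta/2$ for large $n$. Lemma \ref{LRef}(i)
gives $H(n)\le Cn^2$.

\prt{Part 2: the lower bound on $V$.} Put $w=(V(n)/\delta)^{1/2}$. If $w\ge H(n)/4$,
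then $V(n)\ge cH(n)^2$, and the bound follows from Part 1. Suppose that $w<H(n)/4$,
and let $t$ be an integer in $[H(n)/4,3H(n)/4]$.

The variable (\ref{mart}) has second moment at most $V(n)$. So its modulus is at most
$w$ with probability at least $1-\delta$. On this event $T(n)>t$, since otherwise the
variable equals $H(n)-T(n)\ge H(n)/4$. Hence, on this event, $X(t)$ lies in
\[
J_t=\{k:|H(k)-t|\le w\}\subset(0,n).
\]
By (\ref{spread}), $|J_t|\ge\frac\delta2\sqrt{H(n)}$. Each site belongs to at most
$2w+1$ of the sets $J_t$. Summing over $t$ gives $n(2w+1)\ge cH(n)^{3/2}$. As
$w\to\infty$, this is the required bound.

\prt{Part 3: the upper bound on $V$.} Call a site $z$ good if the walk started from
$z$ ever visits $z-L$ with probability at most $\frac12$. By transience we can fix
$L$ so that $\PP(0\hbox{ is good})>\frac12$. Then $[n,2n]$ contains at least $n/2$
good sites for large $n$. Choose $K$ so that
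$\Po\{|X(t)-\beta(t)|>K\sqrt t\}\le\eta/2$ for all $t\ge1$.

Let $z\in[n,2n]$ be good and let $t\in I(z)$. Then $\Po\{X(t)<z\}>\eta$. The strong
Markov property at $T(z)$ gives $\Po\{X(t)>z-L\}>\eta/2$. Therefore
\[
\beta(t)-K\sqrt t<z<\beta(t)+K\sqrt t+L .
\]
Also $t\le H(2n)/\eta$ by Markov's inequality. Counting the pairs $(z,t)$ in two ways
and using Lemma \ref{LRef}(ii), we obtain
\[
\frac n2\,\eta\sqrt{V(n)}\le\sum_{1\le t\le H(2n)/\eta}(2K\sqrt t+L+1)\le CH(2n)^{3/2}.
\]
This completes the proof of (\ref{three}). $\Box$

\pf{ThProb} We begin with the usual inversion of hitting times \cite{KKS,G}. Put
\[
\varphi_t(x)=t^{-1/2}\Big(H\big(b(t)+\lfloor x\sqrt t\rfloor\big)-H(b(t))\Big).
\]
The site $k=b(t)+\lfloor x\sqrt t\rfloor$ satisfies $k\sim t/\mu$. Also
$0\le t-H(b(t))<\mu_{b(t)}=o(\sqrt t)$. Hence (\ref{nt}) and Lemma \ref{LHit} give,
for a.e.\ $\omega$ and all $x$,
\begin{equation}\label{key}
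\Po\{n_t<b(t)+\lfloor x\sqrt t\rfloor\}
=\Phi\Big(\frac{H(k)-t}{\sigma\sqrt k}\Big)+o(1)
=\Phi\Big(\frac{\sqrt\mu}{\sigma}\,\varphi_t(x)\Big)+o(1).
\end{equation}
They also give $t^{-1/2}(n_t-X(t))\to0$ in $\Po$-probability.

By the ergodic theorem,
\[
\varepsilon_r(\omega)=\sup_{l\in\mathbb Z}\frac{|H(l)-\mu l|}{|l|+r}
\]
decreases to $0$ a.s.\ as $r\to\infty$. Writing
$e_t=\varepsilon_{\sqrt t}(\TT^{b(t)}\omega)$, we have
$|\varphi_t(x)-\mu x|\le(|x|+2)e_t+\mu t^{-1/2}$. Thus $\Delta_t\to0$ along any
sequence of times along which $e_t\to0$. It is therefore enough to prove both claims
for $e_t$.

Fix $\eta>0$ and let $E_r=\{\varepsilon_r>\eta\}$. If $t\ge r^2$ and $e_t>\eta$, then
$\TT^{b(t)}\omega\in E_r$. By stationarity,
\[
\begin{aligned}
\PP(\TT^{b(t)}\omega\in E_r)&=\sum_{n\ge0}\PP\big(\TT^n\omega\in E_r,\ t-\mu_n<H(n)\le t\big)\\
&=\EE\big(\one_{E_r}\,|\{n\ge0:\ t-\mu_0<-H(-n)\le t\}|\big)\le\EE(\mu_0+1;E_r),
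\end{aligned}
\]
because $\mu_k\ge1$. Next, $b(t)\le t$, and $b(t)=n$ for at most $\mu_n+1$ values of
$t$. So a.s.
\[
\frac1N\big|\{t<N:\TT^{b(t)}\omega\in E_r\}\big|
\le\frac1N\sum_{n=0}^{N-1}(\mu_n+1)\one_{E_r}(\TT^n\omega)\to\EE(\mu_0+1;E_r).
\]
The last expectation tends to $0$ as $r\to\infty$. Hence $e_t\to0$ in probability,
and a.s.\ each set $\{t:e_t>\eta\}$ has density zero. A diagonal choice gives a set
of density one along which $e_t\to0$. $\Box$

\pf{ThMain} Clearly (c) implies (a).

\prt{Part 1: (a) implies (b).} By Theorem \ref{ThNec}, $\sigma^2<\infty$. The property
in (a) is $\TT$-invariant for the same reason as diffusivity, so it holds for a.e.\
$\omega$. Along the times provided by Theorem \ref{ThProb} we see that the limit law
in (a) is a translate of $N(0,{\sigma^*}^2)$. After adding a multiple of $\sqrt t$ to
$\beta(t)$, we may suppose that it is centered.

By (\ref{key}) with $x=0$, $\Po\{n_t<b(t)\}\to\frac12$. Hence
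$\beta(t)-b(t)=o(\sqrt t)$, and the left side of (\ref{key}) tends to
$\Phi(x/\sigma^*)$. It follows that $\varphi_t(x)\to\mu x$ for all $x$. The
convergence is locally uniform because $\varphi_t$ is monotone.

Now take $t=\lceil H(m^2)\rceil$ and $x=m/\sqrt t$. Then $b(t)=m^2$ and
$x\to\mu^{-1/2}$, so
\[
H(m^2+m)-H(m^2)=\sqrt t\,\varphi_t(x)=\mu m+o(m).
\]
This is Condition $\mathbf W$.

\prt{Part 2: (b) implies (c).} Stationarity allows one to pass from the special
windows in $\mathbf W$ to all windows. The following lemma is proved in the Appendix.

\begin{lemma}\label{LWin}
If $\mu<\infty$ and $\mathbf W$ holds, then a.s.
\begin{equation}\label{win}
\lim_{n\to\infty}\ \sup_{l\ge0}\frac{|H(n+l)-H(n)-\mu l|}{l+\sqrt n}=0 .
\end{equation}
\end{lemma}

In this part $o(\cdot)$ is uniform in $t\le N$ and is understood in
$\Po$-probability. Lemma \ref{LHit} and (\ref{nt}) give
\[
X(t)=n_t+o(\sqrt N),\quad T(n_t)=t+o(\sqrt N),\quad H(b(t))=t+o(\sqrt N),
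\]
and $n_t=t/\mu+o(N)$. Make the random change of time $k=n_t$ in the invariance
principle for $H(k)-T(k)$ (see \cite[Section 14]{Bi}). We find that
$N^{-1/2}(H(n_t)-H(b(t)))$, with $t=\lfloor Nu\rfloor$, converges to a Brownian motion
with variance $\sigma^2/\mu$.

Since $\mu_k\ge1$, the variables $N^{-1/2}\max_{t\le N}|n_t-b(t)|$ are then tight. For
every $K$, (\ref{win}) gives
\[
\max\big\{|H(k')-H(k)-\mu(k'-k)|:\ 0\le k,k'\le N,\ |k'-k|\le K\sqrt N\big\}=o(\sqrt N).
\]
Therefore $H(n_t)-H(b(t))=\mu(X(t)-b(t))+o(\sqrt N)$, and (c) follows.

\prt{Part 3: moments.} The variables $(T(n)-H(n))^2/n$ converge in law, and their
means converge to the mean of the limit. So they are uniformly integrable. By
(\ref{mart}) with $n=t+1$, the same is true of $(H(X(t))-t)^2/t$. Since $\mu_k\ge1$,
\[
|X(t)-b(t)|\le|H(X(t))-t|+1 .
\]
Thus $(X(t)-b(t))^2/t$ is uniformly integrable, and (c) implies (\ref{moments}). $\Box$

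\pf{ThCounter} Put $h_j=2^{4^j}$ and $l_j=j\sqrt{h_j}$. For each $j\ge1$ choose a
Rokhlin tower of height $h_j$ and measure at least $1-2^{-j}$. Let $S_j^+$ be the
union of its top $l_j$ levels, let $S_j^-$ be the union of the $l_j$ levels just below
them, and let $S_j=S_j^-\cup S_j^+$. Since $\PP(S_j)\le2jh_j^{-1/2}$, a.e.\ $\omega$
belongs to finitely many $S_j$. Put $p(\omega)=\frac23$ if there is a largest such $j$
and $\omega\in S_j^-$. Otherwise put $p(\omega)=\frac34$. Then $2\le\mu_k\le3$ and
$\sigma^2<\infty$.

We have $\sum_jh_j\sum_{i>j}\PP(S_i)<\infty$. By the Borel--Cantelli lemma, for a.e.\
$\omega$ and all large $j$, the point $\omega$ lies in the $j$-th tower below $S_j$,
and its first $h_j$ iterates avoid $\bigcup_{i>j}S_i$. Hence there is
$k_j\in[l_j,h_j]$ such that
\[
p_k=\tfrac23\ \hbox{ on }[k_j-l_j,k_j),\qquad p_k=\tfrac34\ \hbox{ on }[k_j,k_j+l_j).
\]
On the first interval $\mu_k-3=\frac12(\mu_{k-1}-3)$, and on the second
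$\mu_k-2=\frac13(\mu_{k-1}-2)$.

Let $t_j=\lceil H(k_j)\rceil$. Then $b(t_j)=k_j$ and $l_j/\sqrt{t_j}\to\infty$.
Consequently $\varphi_{t_j}(x)$ tends to $3x$ for $x\le0$ and to $2x$ for $x\ge0$. By
(\ref{key}), along $t_j$ the law of $t^{-1/2}(X(t)-b(t))$ converges to a law whose
density has a jump at $0$. By Theorem \ref{ThProb}, along another sequence it
converges to a normal law. These laws are of different types, so the convergence of
types theorem excludes a non-degenerate limit under any affine normalization. $\Box$

\pf{ThMix} Put $\HH(k)=H(k)-\mu k$ and fix $\delta>0$. By stationarity and the
Borel--Cantelli lemma, (i) follows from the Hsu--Robbins type estimate
\begin{equation}\label{HR}
\sum_m\PP(|\HH(m)|>5\delta m)<\infty .
\end{equation}
Parts 1 and 2 use $\sigma^2<\infty$ to control the dependence of $\mu_k$ on the
distant past. Part 3 uses Rio's choice of truncation level and block length
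\cite[Chapter 6]{R}. Part 4 is an argument of Hoffmann-J{\o}rgensen type.

\prt{Part 1: a rough estimate.} Let $\rho_j=\sum_{i\ge j}\Pi_i$. Then
$(\mu_{-j-1}+1)\Pi_j=2\rho_j$, and (\ref{series}) gives
$\sigma_0^2\ge4\sum_j\rho_j^2/\Pi_j$. Also
$\Pi_j/\rho_j^2\le\rho_{j+1}^{-1}-\rho_j^{-1}$. By the Cauchy--Schwarz inequality,
\[
L^2\le\sum_{j<L}\frac{\rho_j^2}{\Pi_j}\ \sum_{j<L}\frac{\Pi_j}{\rho_j^2}
\le\frac{\sigma_0^2}{4\rho_L}.
\]
Hence $\mu_0^{(L)}=\mu_0-2\rho_L$, which depends only on $p_{-L+1},\dots,p_0$,
satisfies $0\le\mu_0^{(L)}\le\mu_0$ and $\EE(\mu_0-\mu_0^{(L)})\le\sigma^2/(2L^2)$.
Let $\mu_k^{(L)}$ be its shifts.

Rio's covariance inequality \cite[Theorem 1.1]{R} states that
$|\mathrm{Cov}(Y,Y')|\le4\int_0^\alpha Q_YQ_{Y'}$. Here $\alpha$ is the mixing
coefficient between $Y$ and $Y'$, and $Q_Y$ is the quantile function of $|Y|$, defined
like $Q$. Use it for lags at least $L$, and the bound $\EE\mu_0^2$ for smaller lags.
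By (\ref{DMR}), the variance of $\sum_{k=0}^{l-1}\mu_k^{(L)}$ is at most $CLl$.
Chebyshev's and Markov's inequalities now give, for $l\le m$,
\[
\PP(|\HH(l)|>\delta m/2)\le C(L/m+L^{-2}).
\]
Take $L=\lceil m^{1/3}\rceil$. Apply the bound at a bounded number of points
$l\in[0,m]$ with gaps at most $\delta m/(2\mu)$, and use the monotonicity of $H$. This
gives
\begin{equation}\label{rough}
\pi_m:=\PP\Big(\max_{0\le l\le m}|\HH(l)|>\delta m\Big)\le Cm^{-2/3}.
\end{equation}

\prt{Part 2: removing the past.} For $0\le a<m$ put
\[
w_k=(\mu_a-1)A_{a+1}\cdots A_k\quad(k\ge a),\qquad Z(a,m)=\sum_{k=a}^{m-1}w_k .
\]
The sequence $\mu_k-w_k$ equals $1$ at $k=a$ and obeys the same recursion as $\mu_k$.
Hence
\[
F(a,m):=H(m)-H(a)-Z(a,m)
\]
depends only on $p_{a+1},\dots,p_{m-1}$. Put
$Z_y=(\mu_y-1)\sum_{k\ge y}A_{y+1}\cdots A_k$. By (\ref{series}) and stationarity,
$\sum_{k\ge1}\EE\big((\mu_0+1)^2A_1\cdots A_k\big)\le\sigma^2$. Together with
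(\ref{varmu}) this gives $\EE\big((\mu_0-1)Z_0\big)\le2\sigma^2$.

Suppose that $Z(a,m)>\delta m$. Let $y^*$ be the largest $y<m$ with
$\sum_{k=y}^{m-1}w_k>\delta m/2$. Then $\sum_{y=a}^{y^*}w_y>\delta m/2$. Since
$\mu_y-1\ge w_y$, we also have $Z_y\ge\sum_{k\ge y}w_k>\delta m/2$ for
$a\le y\le y^*$. Thus
\[
\sum_{y=0}^{m-1}(\mu_y-1)\one\{Z_y>\delta m/2\}>\delta m/2 .
\]
This event does not involve $a$. By Markov's inequality,
\begin{equation}\label{traps}
\sum_m\PP\Big(\max_{0\le a<m}Z(a,m)>\delta m\Big)
\le\frac2\delta\sum_m\EE(\mu_0-1;Z_0>\delta m/2)\le\frac{8\sigma^2}{\delta^2}.
\end{equation}

\prt{Part 3: the block length.} Let $N(u)=\min\{n\ge1:\alpha(n)\le u\}$ and $R=NQ$.
The function $R$ is non-increasing, and $\int_0^1QR<\infty$ by (\ref{DMR}) and
$\EE\mu_0^2<\infty$. For large $m$ put
\[
s=\frac{\delta m}{4\mu},\qquad u_m=m^{-4}+\mathrm{Leb}\{R>s\},\qquad
M=Q(u_m),\qquad g=\lfloor s/M\rfloor .
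\]
Then $R(u_m)\le s$, so $g\ge N(u_m)\ge1$. Hence $\alpha(g)\le u_m$ and $g\ge s/(2M)$.
The numbers $r_m=\int_0^{u_m}Q$ are summable, because
$r_m\le\int_0^1Q\one\{R>s\}+m^{-2}\|Q\|_2$. We have
\begin{equation}\label{rio}
\EE(\mu_0;\mu_0>M)\le r_m,\qquad
\frac mg\,\alpha(g)\le\frac{8\mu}\delta Mu_m\le\frac{8\mu}\delta r_m .
\end{equation}
Let $B_m$ be the event that $\max_{0\le a<m}Z(a,m)>\delta m$ or
$\sum_{k=0}^{m-1}\mu_k\one\{\mu_k>M\}>\delta m/2$. By (\ref{traps}) and (\ref{rio}),
$\sum\PP(B_m)<\infty$. Since $2gM\le\delta m/2$ and $2g\mu\le\delta m$, outside $B_m$
we have
\begin{equation}\label{incr}
|\HH(k')-\HH(k)|\le\delta m\quad\hbox{for }0\le k\le k'\le m,\ k'-k\le2g .
\end{equation}

\prt{Part 4: two separated deviations.} For a positive multiple $a$ of $g$ with
$a+g<m$, let $E_a$ be the event that $a$ is the first positive multiple of $g$ at
which $|\HH|>\delta m$. Let
\[
E_a'=\{|F(a+g,m)-\mu(m-a-g)|>2\delta m\}.
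\]
Suppose that $|\HH(m)|>5\delta m$ and $B_m$ does not occur. By (\ref{incr}) there is a
first multiple $a\le m$ of $g$ with $|\HH(a)|>\delta m$, and $|\HH(k)|\le2\delta m$
for $a-g\le k\le\min(a+g,m)$. Hence $a+g<m$ and $|\HH(m)-\HH(a+g)|>3\delta m$. So
$E_a\cap E_a'$ occurs.

The event $E_a$ depends on the sites $k<a$, and $E_a'$ depends on the sites $k>a+g$.
The events $E_a$ are disjoint and have total probability at most $\pi_m$. By
stationarity, $\PP(E_a')\le\PP(B_m)+\pi_m$. Therefore
\[
\PP(|\HH(m)|>5\delta m)\le\PP(B_m)+\pi_m\big(\PP(B_m)+\pi_m\big)+\frac mg\,\alpha(g).
\]
By (\ref{rough}) and (\ref{rio}) the right side is summable. This proves (\ref{HR})
and (i).

\prt{Part 5: proof of (ii).} Put $\bar N(u)=|\{n\ge1:\bar\alpha(n)>u\}|$. The
hypothesis means that $\int_0^1\bar N\bar Q^2=\infty$. It implies that
$\bar N(u)\to\infty$ as $u\to0$.

Let $\xi_j$, $j\in\mathbb Z$, be i.i.d.\ variables with density $1/\bar N$ on
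$(0,\bar\alpha(1))$ and with the remaining, positive, mass at $1$. If $\xi_j<1$, place
on $[j,j+\bar N(\xi_j))$ a block with mark $\xi_j$ and height $\bar Q(\xi_j)$. The
expected number of blocks which cover a given site and have mark in a set
$S\subset(0,\bar\alpha(1))$ is $\mathrm{Leb}(S)$. By independence, a site is uncovered
with positive probability.

Let $d_k$ be the largest height of a block covering $k$, with $d_k=2$ if there is
none. Then $\PP(d_0>y)\le\mathrm{Leb}\{\bar Q>y\}$. Hence $\EE d_0^2<\infty$, and also
$\EE d_0<\bar Q(0+)$. Using independent fair coins, put $m_k=d_k$ or $m_k=2$, and take
the environment of Lemma \ref{LPre}. Then $Q\le\bar Q$ and $\mu=1+\frac12\EE d_0$. If
$\bar Q\equiv3$, then $\frac35\le p_k\le\frac45$.

Each coin which selects the value $2$ contributes a factor $\frac13$ to the product in
(\ref{varmu}). The coins are independent of $(d_k)$, so
\[
\sigma^2\le\sum_{j\ge0}\EE\big(d_0(d_{-j}+d_{-j-1})\big)(2/3)^j\le6\,\EE d_0^2<\infty .
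\]
Let $n\ge2$. The sequence $(p_k)_{k\ge n}$ coincides with a function of the marks and
coins at positive sites, unless a block starting at some $j\le0$ covers $n-1$. Such a
block has length at least $n$, hence mark less than $\bar\alpha(n)$. This has
probability at most $\bar\alpha(n)$, and so $\alpha(n)\le\bar\alpha(n)$.

Finally, $\EE\big((\bar N\bar Q)^2(\xi_0);\xi_0<1\big)=\int\bar N\bar Q^2=\infty$. By
the second Borel--Cantelli lemma, a.s.\ there are blocks with left ends
$j_i\to\infty$, lengths $l_i$ and heights $y_i$ such that
$l_iy_i/\sqrt{j_i}\to\infty$. Their marks tend to $0$, so $y_i\to\bar Q(0+)$ and
$l_i\to\infty$. Choose these blocks as functions of $(\xi_j)$, with $l_i\ge i^2$. Then
the proportion of coins selecting $d_k$ in the $i$-th block tends to $\frac12$ a.s.
Hence, for large $i$,
\[
H(j_i+l_i)-H(j_i)-\mu l_i\ge\tfrac12l_i\big(y_i-\EE d_0-o(y_i)\big)
\ge c\,l_iy_i\ge c\,(l_i+\sqrt{j_i}).
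\]
By Lemma \ref{LWin}, Condition $\mathbf W$ fails. $\Box$

\pf{ThZero} If the local averages of $\mu_k$ and $\sigma_k^2$ are $D$ and $U$, the
variance of $X(t)$ should be close to $tU/D^3$. We build a hierarchical environment in
which $D\to\infty$ while $U/D^3$ is asymptotically non-random.

\prt{Part 1: two martingales.} Fix a large $J$. Put $s_j=j^{-1/4}$, $\eta_j=j^{-1/8}$
and $\kappa_j=\sum_{i\le j}s_i^2\sim2\sqrt j$. A state of level $j$ is a pair $(D,U)$
of positive numbers. We give it the coordinates $z=(x,y)$ defined by
\[
D=e^{\kappa_j/2+x},\qquad U=D^3e^{3\kappa_j+y}.
\]
Call it regular if $|x|\le j^{1/4}$ and $|y|\le j^{-1/16}$. Let
$\psi(r)=\max(-1,\min(1,r))$, and for $j>J$ put
\[
f=\psi(x),\quad g=\psi(y/\eta_j),\quad u=s_j(1+\eta_jf),\quad v=3u+s_j\eta_j(g-2f).
\]
The state has two children of level $j-1$, namely
$(De^{\pm u}/\cosh u,\ Ue^{\pm v}/\cosh v)$. Their average is $(D,U)$. Expanding
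$\ln\cosh$, we find their coordinates:
\begin{equation}\label{steps}
\begin{aligned}
x^\pm&=x\pm u-s_j^2\eta_j\big(f+O(\eta_j)\big),\\
y^\pm&=y\pm s_j\eta_j(g-2f)-s_j^2\eta_j\big(3g+O(\eta_j)\big).
\end{aligned}
\end{equation}
Start from $z_N=0$ at a level $N$ and descend with independent fair signs. We claim
that, uniformly in $N\ge j$,
\begin{equation}\label{reg}
\PP(z_j\hbox{ is not regular})\le C\exp(-cj^{1/16}).
\end{equation}

Put $S_i=\sum_{j<k\le i}s_k^2\eta_k$. Suppose that $x_j>j^{1/4}$, and let $i$ be
maximal with $x_j,\dots,x_i\ge1$. Then $x_i\le2$. The drift terms in (\ref{steps})
from level $i$ to level $j$ add up to at most $-S_i/2$. So the terms with random signs
add up to at least $(j^{1/4}+S_i)/2$. They are bounded by $2s_k$, and
$\sum_{j<k\le i}s_k^2\le S_i/\eta_i$. For a given $i$, Azuma's inequality bounds the
probability of this by $\exp(-c\eta_i(j^{1/4}+S_i))$.

If $y_j>j^{-1/16}$, argue in the same way with the thresholds $y_k\ge\eta_k$. The
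random terms are now bounded by $3s_k\eta_k$, and
$\sum_{j<k\le i}s_k^2\eta_k^2\le\eta_jS_i$. This gives the bound
$\exp(-c\eta_j^{-1}(j^{-1/16}+S_i))$. Both bounds are at most $\exp(-cj^{1/16})$ for
$i\le2j$. They are at most $\exp(-ci^{1/4})$ for $i>2j$, since then
$S_i\ge ci^{3/8}$. Summing over $i$, and treating negative values symmetrically, we
get (\ref{reg}).

\prt{Part 2: the environment.} Choose integers $h_j\ge e^j$, $j\ge J$, such that
$h_{j+1}\ge h_j^4$, the ratio $h_{j+1}/h_j$ is an even integer, and
$L(t)\ge e^{3\kappa_j/2}$ for $t\ge h_j$. Put $h_{J-1}=1$. Let $e_j$, $j\ge J$, be
independent uniform digits with $0\le e_j<h_j/h_{j-1}$. Use the sign $(-1)^{e_j}$ for
the step from level $j$.

By (\ref{reg}) and the boundedness of the steps, each $z_j$ is tight as $N\to\infty$.
Let $\PP$ be a subsequential limit of the laws of $\omega=(e_j,z_j)_{j\ge J}$. The
children depend continuously on the state, so the recursion survives in the limit. So
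does (\ref{reg}). The digits $e_J,\dots,e_j$ remain uniform and independent of $z_j$
and of all coordinates with index greater than $j$.

Let $\TT$ add $1$, with carry, to the digits. It keeps $z_j$ at the highest changed
digit and above, and recomputes the lower states. By the independence just noted,
$\TT$ preserves $\PP$, and it is invertible a.e. The orbit of $\omega$, identified
with $\mathbb Z$, splits into nested blocks of lengths $h_j$. A block of level $j$
carries a state, and half of its sub-blocks carry each of the two children.

By (\ref{reg}), a.s.\ each site lies in finitely many blocks with irregular states.
Call the largest of them terminal; if there is none, the block of level $J$ containing
the site is terminal. Terminal blocks partition $\mathbb Z$. A terminal block of level
$i$ has a regular parent, so its state satisfies $\ln D\sim\sqrt i$ and
$\ln U\sim9\sqrt i$.

Put $l=U/D^2$ and $M=U/D$. Since $h_i\ge l^2$, the block can be cut by a fixed rule
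into cells of lengths $\lfloor l\rfloor$ and $\lfloor l\rfloor+1$. Set $m_k=M$ at a
middle site of each cell and $m_k=2$ elsewhere. By (\ref{reg}), $\EE\ln m_0<\infty$.
Also, by the Borel--Cantelli lemma, a.s.\ for all large $j$ the following holds:

\smallskip\noindent$(*)$ the block of level $j+2$ containing $0$ contains
$[-2h_{j+1},2h_{j+1}]$ and is not contained in a terminal block.

\smallskip\noindent Replace $\PP$ by an ergodic component which retains these
properties, and take the environment of Lemma \ref{LPre}.

In (\ref{varmu}) every site with $m_k=2$ contributes a factor $\frac13$, and
$M3^{-l/2}\le1$ in every cell. Hence the series in (\ref{varmu}) is $O(1)$ before the
middle of a cell. It is $M+O(1)$ at the middle, and $O(1+M3^{-r})$ at distance $r$
after it. Since $D\le l$ and $D^4\le U$, for every cell $K$ we obtain
\begin{equation}\label{cell}
\sum_{k\in K}\mu_k=|K|\big(D+O(1)\big),\qquad
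\sum_{k\in K}\sigma_k^2=M^2+O(M)=|K|\big(U+O(\sqrt U)\big).
\end{equation}

\prt{Part 3: the CLT.} For $h_j\le t<h_{j+1}$ put $a(t)=(te^{3\kappa_j})^{1/2}$. From
now on $(D,U)$ is the state of the block in $(*)$. It is regular, so
\[
D,U\to\infty,\qquad D,U=t^{o(1)},\qquad a(t)^2\sim tU/D^3 .
\]
Assign to each site the state of its terminal block. The average of these states over
a sub-block of level $j-1$ is the state of that sub-block, or of an ancestor of level
at most $j+1$. Its components are therefore $D(1+o(1))$ and $U(1+o(1))$. All cells
here are shorter than $h_{j-1}$. By (\ref{cell}) and the concavity of the square root,
\begin{equation}\label{flat}
\sum_{k\in I}\mu_k\sim|I|D,\qquad\sum_{k\in I}\sigma_k^2\sim|I|U,
\end{equation}
uniformly over intervals $I\subset[0,h_{j+1}]$ with $|I|\ge h_{j-1}^2$. In particular
$\mu=\infty$ and $b(t)\sim t/D$.

Property $(*)$ also gives $m_k=|k|^{o(1)}$. On $\{\tau_k>s\}$, the martingale
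$H(X(\cdot))-\cdot$ for the walk started from $k$ decreases by at least $s$ in $s$
steps. By Azuma's inequality, $\Po\{\tau_k>s\}\le\exp(-cs(k+s)^{-1/50})$ for
$k,s\ge1$. Hence $\Eo\tau_k^3\le Ck^{1/10}$. Since $V(n)\ge n$, Lyapunov's theorem
gives the CLT for $(T(n)-H(n))/\sqrt{V(n)}$. The same bound gives
$t^{-1/2}\max_{0\le k\le t}\tau_k\to0$ in probability.

Fix $x\ne0$ and let $k=b(t)+\lfloor xa(t)\rfloor$. By (\ref{flat}),
$H(k)-t\sim xa(t)D$ and $V(k)\sim tU/D\sim a(t)^2D^2$. Thus
$\Po\{n_t<k\}\to\Phi(x)$, and (\ref{nt}) finishes the proof. $\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{LRef}.}

Delete from the trajectory all excursions from $0$ to the left. What remains is the
walk reflected at $0$; let $S(n)$ be its hitting time of $n$. The total duration
$\zeta$ of the deleted excursions is a sum of a geometric number of independent copies
of $1+\tau_{-1}$. Hence
\[
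0\le T(n)-S(n)\le\zeta,\qquad\Eo\zeta^2<\infty .
\]

On its way from $0$ to $n$, the reflected walk visits all intermediate sites. So from
any site of $[0,n)$ it reaches $n$ within $t$ steps with probability at least
$\Po\{S(n)\le t\}$. Thus $\Eo S(n)\le t/\Po\{S(n)\le t\}$, which gives (i).

For (ii) we use the Karlin--McGregor--Keilson description of passage times (see
\cite{F}). Let $P$ be the transition matrix of the reflected walk restricted to
$[0,n)$. It is similar to a symmetric tridiagonal matrix with zero diagonal. Its
spectrum lies in $(-1,1)$ and is symmetric about $0$. Let $\theta_i$ be the positive
eigenvalues. By Cramer's rule, and normalization at $z=1$,
\[
\Eo z^{S(n)}=\frac{p_1\cdots p_{n-1}z^n}{\det(1-zP)}
=z^n\prod_i\frac{1-\theta_i^2}{1-\theta_i^2z^2}.
\]
So $(S(n)-n)/2$ is distributed as a sum of independent geometric variables. A
geometric variable with variance $v$ has fourth cumulant $v+6v^2$. Therefore
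\[
\Eo\big(S(n)-\Eo S(n)\big)^4\le9\big(\Vo S(n)\big)^2+4\Vo S(n).
\]
Since $V(n)\to\infty$ and $\Eo\zeta^2<\infty$, the squares of
$Y_n=(T(n)-H(n))/\sqrt{V(n)}$ are uniformly integrable. Every limit law of $Y_n$
therefore has variance $1$.

For any $\eta<\frac12$, the variable $T(n)$ lies in a real interval of length $|I(n)|$
with probability at least $1-2\eta$. If (ii) failed for every $\eta$, some limit law
of $Y_n$ would be a point mass. This contradiction proves (ii). $\Box$

\subsection{Proof of Lemma \ref{LGrowth}.}

If $\mu<\infty$, then (\ref{three}) gives $V(n)=O(n)$, so $\sigma^2<\infty$. Suppose
that $\mu=\infty$, so that $H(n)/n\to\infty$. We derive a contradiction by applying
the lower bound in (\ref{three}) from many starting points. They are selected by the
rising sun argument of F.~Riesz.

The function $\liminf n^2V(n)/H(n)^3$ is $\TT$-invariant. So it exceeds a non-random
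$c_0>0$ a.s. Let
\[
\Gamma_r=\{\omega:\ V(l)\ge c_0H(l)^3/l^2\hbox{ for all }l\ge1\hbox{ with }H(l)>rl\}.
\]
For a.e.\ $\omega$ the first inequality fails for only finitely many $l$. Hence
$\PP(\Gamma_r)\to1$ as $r\to\infty$.

Fix a typical $\omega$. There are infinitely many $n=2^j$ such that
\begin{equation}\label{dyadic}
H(2n)\ge\tfrac32H(n),\qquad H(4n)\le8H(2n).
\end{equation}
Indeed, the first inequality holds infinitely often because $H(n)\ge n$. If the second
fails for $n$, then the first holds for $2n$. The second cannot fail for all large $j$
because $H(n)\le Cn^2$. From now on $n\to\infty$ along (\ref{dyadic}).

Fix $K\ge1$ and put $u=KH(2n)/n$, so that $u\to\infty$. For every $r$,
\[
\sum_{k=0}^{2n-1}\min(\mu_k,u)\le2nr+u\,|\{0\le k<2n:\mu_k>r\}| .
\]
By the ergodic theorem the left side is therefore $o(un)=o(H(2n))$. With
(\ref{dyadic}) this gives, for large $n$,
\begin{equation}\label{heavy}
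\sum_{k=n}^{2n-1}\mu_k\one\{\mu_k>u\}\ge\frac{H(2n)}4=\frac{un}{4K}.
\end{equation}

Let $E$ be the set of $x\in[0,2n)$ such that $H(y)-H(x)>u(y-x)$ for some
$y=y(x)\in(x,2n]$. We claim that $|E|\ge n/(8K)$. This is clear if $[0,n)\subset E$.
Otherwise, every maximal interval $[a,a')\subset E$ which meets $[n,2n)$ has $a\ge1$.
As $a-1\notin E$,
\[
H(a')-H(a)\le H(a')-H(a-1)\le u(a'-a+1)\le2u(a'-a).
\]
These intervals contain all the sites which contribute to (\ref{heavy}). Hence
$2u|E|\ge un/(4K)$, as claimed.

Fix an integer $r$ with $\PP(\Gamma_r)>1-1/(40K)$. For large $n$ we have $u\ge r$. By
the ergodic theorem, $E'=\{x\in E:\TT^x\omega\in\Gamma_r\}$ then has at least
$n/(16K)$ elements. For $x\in E'$,
\[
V(y(x))-V(x)\ge c_0u^3(y(x)-x).
\]
Cover $E'$ by disjoint intervals $[x,y(x))$, each time taking for $x$ the leftmost
uncovered point of $E'$. Summing over these intervals and using (\ref{dyadic}), we get
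\[
V(2n)\ge\frac{c_0u^3n}{16K}=\frac{c_0K^2}{16}\,\frac{H(2n)^3}{n^2}
\ge\frac{c_0K^2}{2048}\,\frac{H(4n)^3}{(2n)^2}.
\]
Since $K$ is arbitrary, this contradicts the upper bound in (\ref{three}). $\Box$

\subsection{Proof of Lemma \ref{LWin}.}

Fix rational numbers $a$ and $0<\eta<x$. We first show that, a.s.\ for all large $n$,
there are integers $y,m$ such that
\begin{equation}\label{pairs}
a\le\frac{y-n}{\sqrt n}\le a+\eta,\qquad x\le\frac m{\sqrt n}\le x+\eta,
\end{equation}
and
\begin{equation}\label{goodwin}
|H(y+m)-H(y)-\mu m|\le\eta m .
\end{equation}

There are $(\eta^2+o(1))n$ pairs satisfying (\ref{pairs}). The corresponding numbers
$j=y-m^2$ are distinct, since the gaps between these squares exceed $2x\sqrt n$. They
lie in $[-Cn,Cn]$ with $C=2+(x+\eta)^2$. Put
\[
G_N=\{\omega:\ |H(m^2+m)-H(m^2)-\mu m|\le\eta m\hbox{ for all }m\ge N\}.
\]
By $\mathbf W$ we can fix $N$ with $2C(1-\PP(G_N))<\eta^2$. By the ergodic theorem, for
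large $n$ at least one of our numbers $j$ satisfies $\TT^j\omega\in G_N$. For the
corresponding pair, (\ref{goodwin}) holds.

Now let $r>0$ be rational and let $\eta<r/3$. The choice $(a,x)=(-\eta,r+\eta)$ gives
a window $[y,y+m]$ which contains $[n,n+r\sqrt n]$. The choice $(a,x)=(0,r-2\eta)$
gives one which is contained in it. Letting $\eta\to0$ and using the monotonicity of
$H$, we obtain
\[
n^{-1/2}\big(H(n+\lfloor r\sqrt n\rfloor)-H(n)\big)\to\mu r .
\]
By monotonicity again,
\[
\max_{0\le l\le\sqrt n}|H(n+l)-H(n)-\mu l|=o(\sqrt n).
\]
For general $l$, cut $[n,n+l)$ at the points $k_0=n$,
$k_{i+1}=k_i+\lfloor\sqrt{k_i}\rfloor$. The complete pieces contribute an error
$o(l)$, and the last piece contributes $o(\sqrt{n+l})$. Both estimates are uniform in
$l$ as $n\to\infty$. This proves (\ref{win}). $\Box$

\end{document}
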